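\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gR}{\mathfrak{R}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{Pairing Operators and Lax Operators\\ for Manin Matrices: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Silantyev's criterion for the existence of the pairing operators, on which the minors of a general Manin matrix are based. The equations defining such an operator say exactly that a Gram matrix has an inverse. This yields both directions of the criterion, the uniqueness and a closed formula at once. We also simplify the proofs of his two theorems on Lax operators and of his theorem on a 4-parametric algebra, in which we correct one exceptional case.

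\medskip\noindent
{\it Key words:} Manin matrices; quadratic algebras; pairing operators; Lax operators

\noindent
{\it 2020 Mathematics Subject Classification:} 16S37; 16T99; 15B99
\end{abstract}

\section{Introduction}

In Manin's approach to quantum groups~\cite{Manin} a quadratic algebra plays the part of a vector space. Linear maps become matrices whose non-commuting entries obey certain quadratic relations. For polynomial algebras and their $q$-deformations these Manin matrices retain much of classical linear algebra, including determinants and permanents, and they are closely tied to the Lax operators of integrable systems~\cite{CF,CFR,CFRS}. Isaev and Ogievetsky~\cite{IO} studied a version attached to $R$-matrices of Hecke type.

Silantyev~\cite{S} developed the theory for arbitrary quadratic algebras, each given by an idempotent on $\CC^n\otimes\CC^n$. In this generality no group or Hecke algebra supplies the higher symmetrizers needed to define minors. He replaced them by axiomatically defined \emph{pairing operators} and found a necessary and sufficient condition for these to exist~\cite[Theorem~5.12]{S}. The framework was later applied to multi-parametric Manin matrices in~\cite{SC,JLZ}.

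The article~\cite{S} does not name a main theorem. We take this criterion to be the main one, since it holds for all quadratic algebras and decides when the construction of minors works. The only earlier proof known to us is the original one. It treats necessity and sufficiency separately and rests on a preliminary theory of the pairings. We solve the defining equations directly. They reduce to $\Gamma K=1$ and $K\Gamma=1$, where $\Gamma$ is a Gram matrix and $K$ is unknown. The preliminary theory then becomes a corollary. The resulting formula is the classical one for an oblique projector (see~\cite{BG,Cerny}); our contribution is the reduction to it.

We also reprove three other principal theorems of~\cite{S}. Two of them identify $RLL$-relations with Manin relations, and the third describes a family in which a pairing operator can fail to exist. We keep the definitions and notation of~\cite{S}, but use none of its results.

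Section~\ref{secPO} contains the definitions, the proof of the criterion and its consequences. Section~\ref{secLax} deals with Lax operators and is independent of the criterion. In Section~\ref{sec4p} the criterion is applied to the 4-parametric family.

\section{Quadratic algebras and pairing operators}\label{secPO}

We work over $\CC$, although Theorem~\ref{ThMain} and its proof are valid over any field. Algebras are associative and unital. Vectors are columns and covectors are rows. The standard bases are $(e_i)$ and $(e^i)$, and we write $E_i{}^j=e_ie^j$, $e_{ij}=e_i\otimes e_j$, $e^{ij}=e^i\otimes e^j$ and so on. Superscripts in parentheses indicate the tensor factors on which an operator acts.

\subsection{Definitions}

Let $A\in\End(\CC^n\otimes\CC^n)$ be an idempotent and $S=1-A$. Arrange four sets of generators into columns $X=\sum x^ie_i$, $\Psi^*=\sum\psi^ie_i$ and rows $X^*=\sum x_ie^i$, $\Psi=\sum\psi_ie^i$. The graded algebras $\gX_A(\CC)$, $\gX^*_A(\CC)$, $\Xi_A(\CC)$ and $\Xi_A^*(\CC)$ have the respective defining relations
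\[
 A(X\otimes X)=0,\qquad (X^*\otimes X^*)A=0,\qquad
 (\Psi\otimes\Psi)S=0,\qquad S(\Psi^*\otimes\Psi^*)=0.
\]
A subscript $k$ denotes the component of degree $k$.

\begin{Def}[{\cite[Section~5.3]{S}}]
An operator $Z\in\End\big((\CC^n)^{\otimes k}\big)$ is a \emph{$k$-th $S$-operator} for $A$ if
\begin{gather}
 A^{(s,s+1)}Z=ZA^{(s,s+1)}=0,\qquad s=1,\dots,k-1,\label{ax1}\\
 (X^*)^{\otimes k}Z=(X^*)^{\otimes k},\qquad ZX^{\otimes k}=X^{\otimes k}.\label{ax2}
\end{gather}
A \emph{$k$-th $A$-operator} is defined by the same equations with $S,\Psi,\Psi^*$ in place of $A,X^*,X$. These \emph{pairing operators} are denoted by $S_{(k)}$ and $A_{(k)}$.
\end{Def}

Let $B$ be an idempotent on $\CC^m\otimes\CC^m$. An $n\times m$ matrix $M$ over an algebra $\gR$ is an \emph{$(A,B)$-Manin matrix} if
\[
 AM^{(1)}M^{(2)}(1-B)=0.
\]
Its minors of order $k$ are the entries of $A_{(k)}M^{(1)}\cdots M^{(k)}$ and $M^{(1)}\cdots M^{(k)}\widetilde S_{(k)}$, where $\widetilde S_{(k)}$ is the $S$-operator for $B$.

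\subsection{Existence of pairing operators}

Fix $k\ge2$ and put $E=(\CC^n)^{\otimes k}$. With $s$ running over $1,\dots,k-1$, define
\begin{align*}
 V_k&=\{\pi\in E\mid A^{(s,s+1)}\pi=0\ \ \forall s\},&
 \ol V_k&=\{\xi\in E^*\mid \xi A^{(s,s+1)}=0\ \ \forall s\},\\
 W_k&=\{\pi\in E\mid S^{(s,s+1)}\pi=0\ \ \forall s\},&
 \ol W_k&=\{\xi\in E^*\mid \xi S^{(s,s+1)}=0\ \ \forall s\}.
\end{align*}

\begin{Th}[{\cite[Theorem~5.12]{S}}]\label{ThMain}
There are isomorphisms
\[
 \gX_A(\CC)_k\cong V_k^*,\qquad \gX_A^*(\CC)_k\cong\ol V_k^*,\qquad
 \Xi_A(\CC)_k\cong\ol W_k^*,\qquad \Xi^*_A(\CC)_k\cong W_k^*,
\]
under which $\xi X^{\otimes k}$ and $\xi(\Psi^*)^{\otimes k}$ become the functional $\pi\mapsto\xi\pi$, while $(X^*)^{\otimes k}\pi$ and $\Psi^{\otimes k}\pi$ become the functional $\xi\mapsto\xi\pi$.
\begin{itemize}\itemsep=0pt
\item $S_{(k)}$ exists iff $V_k$ and $\ol V_k$ have equal dimensions and admit bases $(v_\alpha)$, $(v^\alpha)$ with $v^\alpha v_\beta=\delta^\alpha_\beta$. In this case $S_{(k)}=\sum_\alpha v_\alpha v^\alpha$.
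\item $A_{(k)}$ exists iff $W_k$ and $\ol W_k$ have equal dimensions and admit bases $(w_\alpha)$, $(w^\alpha)$ with $w^\alpha w_\beta=\delta^\alpha_\beta$. In this case $A_{(k)}=\sum_\alpha w_\alpha w^\alpha$.
\end{itemize}
\end{Th}

\begin{proof}
Replacing $A$ by $S$ turns the claims about $V_k,\ol V_k$ into those about $W_k,\ol W_k$, so we treat only the former.

By definition $\gX_A(\CC)_k$ is the quotient of $E^*$ by $\sum_sE^*A^{(s,s+1)}$, and $\xi X^{\otimes k}$ is the class of $\xi$. The annihilator of this sum is $V_k$, so restriction to $V_k$ identifies the quotient with $V_k^*$. Exchanging rows and columns gives $\gX^*_A(\CC)_k\cong\ol V_k^*$.

Let the columns of $U$ be any basis of $V_k$, let the rows of $\ol U$ be any basis of $\ol V_k$, and put $\Gamma=\ol UU$. Empty matrices are allowed. By the isomorphisms just found, $(X^*)^{\otimes k}\pi=0$ iff $\ol U\pi=0$, and $\xi X^{\otimes k}=0$ iff $\xi U=0$. Applied to the columns and rows of $1-Z$, this turns~\eqref{ax2} into
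\begin{equation}\label{ax3}
 \ol UZ=\ol U,\qquad ZU=U.
\end{equation}
Condition~\eqref{ax1} says that the columns of $Z$ lie in $V_k$ and its rows lie in $\ol V_k$. Equivalently, $Z\in V_k\otimes\ol V_k$, that is, $Z=UK\ol U$ for some matrix $K$. Substitute this into~\eqref{ax3}. Since the rows of $\ol U$ and the columns of $U$ are independent, we may cancel $\ol U$ on the right and $U$ on the left. We get the equivalent equations
\[
 \Gamma K=1,\qquad K\Gamma=1.
\]
Thus $S_{(k)}$ exists iff $\Gamma$ is invertible, and then
\begin{equation}\label{Gram}
 S_{(k)}=U\,\Gamma^{-1}\,\ol U.
\end{equation}
Finally, $\Gamma$ is invertible iff the bases can be chosen so that $\Gamma=1$, and for such bases~\eqref{Gram} reads $S_{(k)}=\sum_\alpha v_\alpha v^\alpha$.
\end{proof}

\subsection{Properties of pairing operators}

\begin{Cor}\label{CorProp}
If $S_{(k)}$ exists, then it is unique, and it is an idempotent with column space $V_k$ and row space $\ol V_k$. Its rank is $\dim\gX_A(\CC)_k=\dim\gX^*_A(\CC)_k$. The formula
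\[
 \big\langle\xi X^{\otimes k},(X^*)^{\otimes k}\pi\big\rangle=\xi S_{(k)}\pi
\]
defines a non-degenerate pairing of these two components. The corresponding statements hold for $A_{(k)}$.
\end{Cor}

\begin{proof}
The claims about the operator are read off from~\eqref{Gram}. The right-hand side of the pairing is $(\xi U)\Gamma^{-1}(\ol U\pi)$, and $\xi U$, $\ol U\pi$ are linear coordinates on the two components.
\end{proof}

\begin{Rem}
The description of the dual of a graded component is standard, and it is also the first step in~\cite{S}. After that step the proofs differ. There, necessity uses the idempotency and the rank formula, obtained beforehand through Lemma~5.3, Corollary~5.4 and Propositions~5.7 and~5.9, together with an eigenbasis and a dimension count. Sufficiency is a second argument, which builds a basis of $\gX^*_A(\CC)_k$ and identifies the coefficients of all monomials in it. The substitution $Z=UK\ol U$ replaces both arguments and their prerequisites.
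\end{Rem}

\section{Lax operators}\label{secLax}

Let $P_n$ be the flip on $\CC^n\otimes\CC^n$. We omit the subscript in formulae that hold for every $n$.

\subsection{Lax operators of $U_q(\mathfrak{gl}_n)$ type}

Let $q\ne0$ and $q^2\ne-1$. Put
\begin{gather*}
 P^q=\sum_{i,j}q^{\sgn(i-j)}E_i{}^j\otimes E_j{}^i,\qquad
 A^q=\frac{1-P^q}2,\qquad S^q=\frac{1+P^q}2,\\
 R^q=q^{-1}\sum_iE_i{}^i\otimes E_i{}^i+\sum_{i\ne j}E_i{}^i\otimes E_j{}^j
 +(q^{-1}-q)\sum_{i>j}E_i{}^j\otimes E_j{}^i,\\
 \wh R^q=PR^q,\qquad \wh R^q_-=\frac{q^{-1}-\wh R^q}{q+q^{-1}},\qquad
 \wh R^q_+=1-\wh R^q_-.
\end{gather*}
As $(P^q)^2=1$, the operators $A^q$ and $S^q$ are idempotents. An $(A^q_n,A^q_m)$-Manin matrix is called a \emph{$q$-Manin matrix}.

\begin{Th}[{\cite[Theorem~4.4]{S}}]
Let $L$ be an $n\times m$ matrix over $\gR$, and put $T=L^{(1)}L^{(2)}$, $T'=L^{(2)}L^{(1)}$. The following conditions are equivalent:
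\begin{itemize}\itemsep=0pt
\item[$(a)$] $R^q_nT=T'R^q_m$;
\item[$(b)$] $\wh R^q_nT=T\wh R^q_m$;
\item[$(c)$] $\wh R^q_{n+}T=T\wh R^q_{m+}$;
\item[$(d)$] $\wh R^q_{n-}T=T\wh R^q_{m-}$;
\item[$(e)$] $A^q_nT=T'A^q_m$;
\item[$(f)$] $A^q_nTS^q_m=0$ and $S^q_nT'A^q_m=0$;
\item[$(g)$] $L$ and $L^\top$ are $q$-Manin matrices.
\end{itemize}
\end{Th}

\begin{proof}
Comparing entries gives $R^q=2A^q+q^{-1}P$ and $T'=P_nTP_m$. Hence $(a)$--$(e)$ are equivalent.

The operator $\wh R^q_-=-2(q+q^{-1})^{-1}PA^q$ is an idempotent: it kills $e_{ii}$, and on the span of $e_{ij},e_{ji}$, $i<j$, its matrix is
\[
 \frac1{q+q^{-1}}\begin{pmatrix}q&-1\\-1&q^{-1}\end{pmatrix}.
\]
Its kernel is $\Ker A^q=\Img S^q$ and its image is $P\Img A^q=P\Ker S^q$. An operator intertwines two idempotents iff it maps kernel into kernel and image into image. So $(d)$ says that $A^q_nTS^q_m=0$ and $S^q_nP_nTP_mA^q_m=0$, which is $(f)$.

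Lastly, $L^\top$ is $q$-Manin iff $A^q_mT^\top S^q_n=0$. Since $(P^q)^\top=PP^qP$, the transpose of this equation is $P_nS^q_nT'A^q_mP_m=0$. Thus $(f)$ is equivalent to $(g)$.
\end{proof}

The equivalence of $(a)$ and $(g)$ goes back to Manin~\cite{Manin}, the idempotents $\wh R^q_\pm$ to~\cite{FRT}, and the expression of $\wh R^q_-$ through $PA^q$ appears in~\cite{S}. Using the kernel and image removes the computations with $A^qA^{q^{-1}}$ made there.

\subsection{Lax operators of Yangian type}

Let $F=\gR[[u_1^{-1},u_2^{-1}]][u_1,u_2]$ and $z=u_1-u_2$. Neither $z$ nor $z-1$ is a zero divisor in $F$, as one sees from the highest power of $u_1$. Let $\tau$ exchange $u_1$ and $u_2$, and let $\partial=z^{-1}(1-\tau)$ be the divided difference. It preserves Laurent polynomials and acts on $F$ termwise. On $F\otimes\CC^n\otimes\CC^n$ consider the operators
\[
 R_n=z-P_n,\qquad \wh A_n=\tfrac12(1-\tau P_n+\partial).
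\]
The second one is the idempotent of~\cite[Section~4.2]{S}. Indeed, $\tau\partial=\partial$, $\partial\tau=-\partial$ and $\partial^2=0$, so
\[
 4\wh A^{\,2}=2(1-\tau P)+(1-P)\partial+(1+P)\partial=4\wh A.
\]
For $L(u)\in\gR((u^{-1}))\otimes\Hom(\CC^m,\CC^n)$ put
\[
 T=L^{(1)}(u_1)L^{(2)}(u_2),\qquad T'=L^{(2)}(u_2)L^{(1)}(u_1).
\]
One calls $L(u)$ an \emph{$(\wh A_n,\wh A_m)$-Manin operator} if $\wh A_nT(1-\wh A_m)=0$. This may be required on Laurent polynomial vectors or on all vectors over $F$; the proof below covers both readings.

\begin{Th}[{\cite[Theorem~4.9]{S}}]
$L(u)$ is an $(\wh A_n,\wh A_m)$-Manin operator iff $R_nT=T'R_m$.
\end{Th}

\begin{proof}
Let $\Delta=R_nT-T'R_m$, a matrix over $F$. From $2z\wh A=1+z+\tau PR$ and $T\tau P_m=\tau P_nT'$ we get $2z(\wh A_nT-T\wh A_m)=\tau P_n\Delta$. Therefore
\[
 2z\,\wh A_nT(1-\wh A_m)=\tau P_n\,\Delta\,(1-\wh A_m),
\]
and the Manin relation is equivalent to $\Delta(1-\wh A_m)=0$. This holds if $\Delta=0$. Conversely, for a constant vector $v$ we have
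\[
 (1-\wh A_m)(zv)=\begin{cases}-v&\text{if }P_mv=v,\\(z-1)v&\text{if }P_mv=-v.\end{cases}
\]
So the Manin relation forces $\Delta$ to kill all symmetric and all antisymmetric constant vectors, whence $\Delta=0$.
\end{proof}

\begin{Rem}
The proof shows more than the statement: it is enough to test the Manin relation on the $m^2$ vectors $(u_1-u_2)e_{ij}$.
\end{Rem}

\section{Example: the 4-parametric case}\label{sec4p}

Let $n=3$, read indices modulo $3$, and let $a,b,c,\kappa$ be non-zero. Put $a_{12}=a$, $a_{23}=b$, $a_{31}=c$, $a_{ji}=a_{ij}^{-1}$ and $a_{ii}=1$. The idempotent $A^{a,b,c}_\kappa$ of~\cite[Section~3.4]{S} is the following sum of three orthogonal idempotents of rank one:
\begin{equation}\label{A4}
 A=\frac12\sum_{(i,j,l)}\big(a_{ij}e_{ji}-a_{ji}e_{ij}\big)
 \big(a_{ji}e^{ji}-a_{ij}e^{ij}+\kappa e^{ll}\big),
\end{equation}
where $(i,j,l)$ runs over the cyclic shifts of $(1,2,3)$. The three covectors in~\eqref{A4} are $\sum_{i+j=r}\theta_{ij}e^{ij}$, $r=0,1,2$, where
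\[
 (\theta_{ij})=\begin{pmatrix}\kappa&-a&1/c\\1/a&\kappa&-b\\-c&1/b&\kappa\end{pmatrix}.
\]
Hence the relations of $\Xi_A(\CC)$ say that $\psi_i\psi_j/\theta_{ij}$ depends only on $i+j$, that is,
\begin{equation}\label{rule}
 \psi_i\psi_j=\frac{\theta_{ij}}{\theta_{3,i+j}}\,\psi_3\psi_{i+j},\qquad i=1,2,\quad j=1,2,3.
\end{equation}

\begin{Th}[{\cite[Theorem~6.3]{S}}, corrected]\label{Th4}
Any two of the conditions
\begin{align*}
 (i)&\quad a^2=b^2=c^2,\\
 (ii)&\quad a^4b^2=b^4c^2=c^4a^2=-1,\quad \kappa^3=-a^3b^{-1}c,\\
 (iii)&\quad a^4c^2=b^4a^2=c^4b^2=-1,\quad \kappa^3=a^{-3}b^{-1}c
\end{align*}
imply the third. Let $N\in\{0,1,3\}$ be the number of those that hold.
\begin{itemize}\itemsep=0pt
\item The components of $\Xi_A(\CC)$ of degrees $0,1,2,3$ have dimensions $1,3,3,N$. All higher components vanish if $N<3$ and have dimension $3$ if $N=3$.
\item $A_{(3)}$ exists iff $(i)$ is the only condition that holds. Then $A_{(3)}=w_1w^1$, where
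\begin{align*}
 w_1&=\tfrac16(e_{123}+e_{231}+e_{312})-\tfrac{a^2}6(e_{132}+e_{213}+e_{321}),\\
 w^1&=e^{123}+e^{231}+e^{312}-a^{-2}(e^{132}+e^{213}+e^{321})\\
 &\qquad-\kappa(b^{-1}e^{111}+c^{-1}e^{222}+a^{-1}e^{333}).
\end{align*}
Moreover, $\psi_i\psi_j\psi_l=(w^1e_{ijl})\,\psi_1\psi_2\psi_3$ for all $i,j,l$, and $\Psi^{\otimes3}w_1=\psi_1\psi_2\psi_3$.
\end{itemize}
\end{Th}

\begin{proof}
The dimensions in degrees at most $2$ are clear from~\eqref{rule}. Call the sum of the indices of a monomial or basis tensor its \emph{weight}. The space $\ol W_3\cong\Xi_A(\CC)_3^*$ splits according to the weight $r$ modulo $3$. A covector $\xi$ of weight $r$ lies in $\ol W_3$ iff there are numbers $p_l,p_i'$ such that
\[
 \xi_{ijl}=\theta_{ij}\,p_l=\theta_{jl}\,p'_i,\qquad j=r-i-l.
\]
A non-zero solution exists iff the matrix $H_r=(\theta_{ij}/\theta_{jl})_{i,l}$ has rank one, and it is then unique up to a factor. The matrices $H_0,H_1,H_2$ are
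\[
 \begin{pmatrix}1&\frac bc&\frac ab\\[3pt]\frac bc&1&\frac ca\\[3pt]\frac ab&\frac ca&1\end{pmatrix},\qquad
 \begin{pmatrix}-a^2&-\frac\kappa a&\frac1{c\kappa}\\[3pt]\frac1{a\kappa}&-b^2&-\frac\kappa b\\[3pt]-\frac\kappa c&\frac1{b\kappa}&-c^2\end{pmatrix},\qquad
 \begin{pmatrix}-c^{-2}&-\frac a\kappa&c\kappa\\[3pt]a\kappa&-a^{-2}&-\frac b\kappa\\[3pt]-\frac c\kappa&b\kappa&-b^{-2}\end{pmatrix}.
\]
A $3\times3$ matrix $(h_{il})$ without zero entries has rank one iff its principal $2\times2$ minors vanish and $h_{12}h_{23}=h_{13}h_{22}$. (Rescale rows and columns so that the middle row and column consist of ones.) For $H_0$ this gives $(i)$. For $H_1$ and $H_2$ the principal minors give the equations on $a,b,c$ in $(ii)$ and $(iii)$, which imply $b^4=a^2c^2$ and $a^6b^2=-c^2$ respectively. The remaining equations, $\kappa^3=-ab^3/c$ and $\kappa^3=-a^3b/c$, then take the stated forms. Hence $\dim\ol W_3=N$.

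Under $(i)$, each of $(ii)$ and $(iii)$ reads $a^6=-1$, $\kappa^3=-abc$. Together, $(ii)$ and $(iii)$ give $a^4b^2=a^4c^2$ and $b^4c^2=b^4a^2$, hence $(i)$. So any two conditions imply the third.

By~\eqref{rule}, every monomial of degree $k$ and weight $r$ equals $\psi_3^{k-1}\psi_r$ times a non-zero scalar. If $N<3$, some cubic monomial vanishes. For $k\ge4$ it extends to a monomial of degree $k$ and any weight, so $\Xi_A(\CC)_k=0$.

For $N=3$ we use the diamond lemma~\cite[Theorem~1.2]{Bergman}: if rewriting rules lower the degree-lexicographic order and all ambiguities are resolvable, then the irreducible monomials form a basis. Take the rules~\eqref{rule}, with $\psi_3$ the smallest letter. The irreducible monomials of degree $k$ are the three $\psi_3^{k-1}\psi_r$. All ambiguities are cubic, and they are resolvable because $N=3$ makes the irreducible cubic monomials independent. Thus $\dim\Xi_A(\CC)_k=3$.

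By~\eqref{A4}, a tensor $\pi$ lies in $W_3$ iff $\pi^{\dots ji\dots}=-a_{ij}^2\pi^{\dots ij\dots}$ for each pair of adjacent indices. Entries with a repeated index therefore vanish, and the others are determined by $\pi^{123}$. This entry is arbitrary, since both routes from $123$ to $321$ give the factor $-a_{12}^2a_{13}^2a_{23}^2$. So $W_3$ is a line of weight $0$. By Theorem~\ref{ThMain}, $A_{(3)}$ can exist only if $\ol W_3$ is also a line of weight $0$, which means that $(i)$ alone holds. In that case $W_3=\CC w_1$, the solution $(p_1,p_2,p_3)=-(b^{-1},c^{-1},a^{-1})$ gives $\ol W_3=\CC w^1$, and $w^1w_1=1$. Theorem~\ref{ThMain} yields $A_{(3)}=w_1w^1$. The last two identities follow by evaluating both sides on $w^1$.
\end{proof}

\begin{Rem}
The splitting of $\ol W_3$ into three parts is already used in~\cite{S}; the rank-one test replaces the separate analysis of each part. In~\cite{S} the components of degree $k\ge4$ are stated to vanish for all parameters. This fails when $N=3$. For instance, if $a=b=c=-\kappa=\sqrt{-1}$, then all $\theta_{ij}$ are equal, so $\psi_i\mapsto1$ defines a homomorphism to $\CC$ and no monomial vanishes. The corrected dimensions agree with the known Hilbert series $(1+2t)/(1-t)$ of the duals of degenerate Sklyanin algebras~\cite[Section~3.3]{IS}; see also~\cite{Walton}. All other assertions of Theorem~\ref{Th4} are those of~\cite{S}.
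\end{Rem}

\section*{Conclusion}

The axioms of a pairing operator amount to the definition of the inverse of a Gram matrix. This gives the existence criterion without any prior study of the pairings, and formula~\eqref{Gram} computes the operator from arbitrary bases. The two theorems on Lax operators come down to the kernels and images of the idempotents involved, and the 4-parametric example to the ranks of three $3\times3$ matrices.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BG} Ben-Israel A., Greville T.N.E., Generalized inverses: theory and applications, 2nd ed., Springer, New York, 2003.

\bibitem{Bergman} Bergman G.M., The diamond lemma for ring theory, \textit{Adv. Math.} \textbf{29} (1978), 178--218.

\bibitem{Cerny} \v Cern\'y A., Characterization of the oblique projector $U(VU)^\dagger V$ with application to constrained least squares, \textit{Linear Algebra Appl.} \textbf{431} (2009), 1564--1570, arXiv:0809.4500.

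\bibitem{CF} Chervov A., Falqui G., Manin matrices and Talalaev's formula, \textit{J.~Phys.~A} \textbf{41} (2008), 194006, arXiv:0711.2236.

\bibitem{CFR} Chervov A., Falqui G., Rubtsov V., Algebraic properties of Manin matrices~I, \textit{Adv. in Appl. Math.} \textbf{43} (2009), 239--315, arXiv:0901.0235.

\bibitem{CFRS} Chervov A., Falqui G., Rubtsov V., Silantyev A., Algebraic properties of Manin matrices~II: $q$-analogues and integrable systems, \textit{Adv. in Appl. Math.} \textbf{60} (2014), 25--89, arXiv:1210.3529.

\bibitem{IO} Isaev A., Ogievetsky O., Half-quantum linear algebra, in Symmetries and Groups in Contemporary Physics, World Scientific, 2013, 479--486, arXiv:1303.3991.

\bibitem{IS} Iyudu N., Shkarin S., Three dimensional Sklyanin algebras and Gr\"obner bases, arXiv:1601.00564.

\bibitem{JLZ} Jing N., Liu Y., Zhang J., Quantum algebra of multiparameter Manin matrices, arXiv:2303.12608.

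\bibitem{Manin} Manin Yu.I., Quantum groups and non-commutative geometry, Centre de Recherches Math\'ematiques, Montr\'eal, 1988.

\bibitem{FRT} Reshetikhin N.Yu., Takhtadzhyan L.A., Faddeev L.D., Quantization of Lie groups and Lie algebras, \textit{Leningrad Math.~J.} \textbf{1} (1990), 193--225.

\bibitem{S} Silantyev A., Manin matrices for quadratic algebras, \textit{SIGMA} \textbf{17} (2021), 066, 81~pages, arXiv:2009.05993.

\bibitem{SC} Silantyev A., Manin matrices of type $C$: multi-parametric deformation, arXiv:2203.01354.

\bibitem{Walton} Walton C., Degenerate Sklyanin algebras and generalized twisted homogeneous coordinate rings, arXiv:0812.0609.

\end{thebibliography}
\end{document}
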